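\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
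\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Mixed Hodge splitting for configuration spaces]{Splitting the mixed Hodge structure of configuration spaces on punctured varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang's splitting theorem expresses the equivariant mixed Hodge numbers of the configuration spaces of a punctured variety $Y-P$ in terms of those of $Y$, under a purity hypothesis. We prove it for every non-compact smooth variety. We then show that it holds for the mixed Hodge structures themselves, for any number of points, if and only if a unipotent path that is a Hodge class joins $P$ to the boundary of $Y$. As an application, we find all curves for which this happens.
\end{abstract}

\maketitle

\section{Introduction}

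Let $Y$ be a variety, by which we mean a connected smooth complex quasi-projective variety of positive dimension. Write $F(Y,n)$ for the space of $n$ distinct labeled points on $Y$, and put $\Conf^n(Y)=F(Y,n)/S_n$. A splitting theorem computes the cohomology of these spaces for $Y-P$, where $P\in Y$, from their cohomology for $Y$. For unordered configurations on manifolds, such theorems were proved by Napolitano \cite{Nap} and Kallel \cite{Kal}, among others. The strongest Hodge-theoretic version we know is due to Huang \cite[Thm.~1.4]{Hua}:
\begin{equation}\label{eq:graded}
\gr H^i(F(Y-P,n))\cong\bigoplus_{k\geq0}\Ind_{S_{n-k}}^{S_n}\gr H^{i-k(2d-1)}(F(Y,n-k))(-kd).
\end{equation}
Here $d=\dim Y$, and $\gr$ denotes the bigraded complex representation attached to a mixed Hodge structure with an $S_n$-action. Huang assumes that $Y$ is the complement of a finite set in a non-compact variety whose $H^i$ is pure of weight $\lambda i$, for some $\lambda$ and all $i$. Huang and Ramos \cite{HR} use \eqref{eq:graded} in their computation of the mixed Hodge numbers of $\Conf^n$ of punctured curves.

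Two questions remain. The first, raised in \cite[Question~5.1]{Hua}, is whether \eqref{eq:graded} holds for all non-compact $Y$. The second is whether $\gr$ can be removed, that is, whether
\begin{equation}\label{eq:full}
H^i(F(Y-P,n))\cong\bigoplus_{k\geq0}\Ind_{S_{n-k}}^{S_n}H^{i-k(2d-1)}(F(Y,n-k))(-kd)
\end{equation}
as rational mixed Hodge structures with $S_n$-action. We answer both.

Coefficients are rational unless we say otherwise.

\subsection{Main results}
From now on $Y$ is an arbitrary non-compact variety of dimension $d$, and $P\in Y$. We begin with the first question.

\begin{theorem}[Splitting, graded]\label{thm:A}
For all $n$ and $i$, the group $H^i(F(Y-P,n);\Z)$ has a canonical filtration $0=N_{-1}\subseteq N_0\subseteq\dots\subseteq N_n$ by $S_n$-stable mixed Hodge substructures, with $N_n$ the whole group and
\[
N_k/N_{k-1}\cong\Ind_{S_{n-k}}^{S_n}H^{i-k(2d-1)}(F(Y,n-k);\Z)(-kd).
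\]
It splits as a filtration of $\Z[S_n]$-modules. In particular, \eqref{eq:graded} holds.
\end{theorem}

The consequences that Huang draws from \eqref{eq:graded}, namely \cite[Thm.~1.2, Cor.~1.5]{Hua}, therefore also hold without purity. Non-compactness is necessary: for every compact variety, \eqref{eq:graded} fails at $n=1$, $i=2d$.

The answer to the second question depends on $P$.

\begin{notation}\label{not:main}
Write $Y=X-D$, where $X$ is smooth projective and $D$ is a union of smooth closed subvarieties. Any such choice will do. For $a,b\in X$, take the $\Q$-unipotent completion of the torsor of paths in $X$ from $a$ to $b$, and divide by the closed normal subgroup generated by the loops in $D$. Call the quotient $\Pi(a,b)$. Its coordinate ring carries a mixed Hodge structure (\S\ref{sec:paths}).

Let $A$ be the quotient of the Albanese variety of $X$ by the abelian subvariety corresponding to the image of $H_1(D)\to H_1(X)$. An Albanese map induces $\alpha:X\to A_\Q:=A(\C)\otimes\Q$, which is constant on each connected component of $D$. A \emph{polynomial} on $A_\Q$ is a rational polynomial in linear forms $A_\Q\to\Q$.
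\end{notation}

\begin{definition}\label{def:main}
~
\begin{itemize}
\item[(i)] The \emph{splitting level} $\ell(Y,P)\in\{0,1,\dots,\infty\}$ is the supremum of the $n$ such that \eqref{eq:full} holds for all $i$.
\item[(ii)] A \emph{Hodge path} from $a$ to $b$ is a rational point of $\Pi(a,b)$ whose evaluation map $\cO(\Pi(a,b))\to\Q(0)$ is a morphism of mixed Hodge structures.
\end{itemize}
\end{definition}

By Lemma \ref{lem:level}, \eqref{eq:full} holds for every $n\leq\ell(Y,P)$. For every larger $n$ it fails in degree $(2d-1)n$, even if the $S_n$-action is ignored. Our main result is the following.

\begin{theorem}[Splitting, ungraded]\label{thm:B}
The isomorphism \eqref{eq:full} holds for all $n$ and $i$ if and only if there is a Hodge path from $P$ to some point of $D$.
\end{theorem}

Proposition \ref{prop:criterion} gives an exact criterion for each separate $n$. Its abelian part is an interpolation condition.

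\begin{theorem}\label{thm:C}
If $\ell(Y,P)\geq n$, then every polynomial of degree at most $n$ on $A_\Q$ that vanishes on $\alpha(D)$ also vanishes at $\alpha(P)$. The converse holds if $n=1$ or if the group $\Pi(P,P)$ is abelian.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
If $H^1(X)\to H^1(D)$ is injective, for instance if $Y$ is affine and $d\geq2$, then \eqref{eq:full} holds for all $P$, $n$ and $i$. Otherwise $\ell(Y,P)=0$ for very general $P$.
\end{corollary}

For unordered configurations, the case of two points decides everything.

\begin{theorem}[Splitting, unordered]\label{thm:D}
Fix $n\geq1$. There are isomorphisms of mixed Hodge structures
\[
H^i(\Conf^n(Y-P))\cong\bigoplus_{k\geq0}H^{i-k(2d-1)}(\Conf^{n-k}(Y))(-kd)
\]
for all $i$ if and only if $\ell(Y,P)\geq\min(n,2)$.
\end{theorem}

\subsection{Punctured Riemann surfaces}
On a curve we can find all Hodge paths.

\begin{corollary}\label{cor:curves}
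Let $Y=X-\{Q_1,\dots,Q_r\}$, where $X$ is a smooth projective curve of genus $g$ and $r\geq1$. Then \eqref{eq:full} holds for all $n$ and $i$ if and only if either $g=0$, or $g=1$ and $P-Q_s$ is torsion for some $s$.
\end{corollary}

\begin{example}
Let $Q$ be a point of infinite order on an elliptic curve $X$. Take $Y=X-\{Q,2Q,\dots,rQ\}$ and $P=0$. The least degree of a polynomial that vanishes at $1,\dots,r$ but not at $0$ is $r$, so Theorem \ref{thm:C} gives $\ell(Y,P)=r-1$. Thus every finite level occurs, already among the varieties covered by \cite{Hua}.
\end{example}

\subsection{Remarks about our results}
\subsubsection{}
The case $n=1$ of Theorem \ref{thm:C} is the classical description of extensions of Hodge structures by the Abel--Jacobi map. For $g\geq2$, Corollary \ref{cor:curves} rests on the absence of Hodge paths between distinct points (Proposition \ref{prop:curve}). This is related to the pointed Torelli theorem of Hain and Pulte \cite{Hai,Pul}, which uses the integral structure and so does not apply here.

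\subsubsection{}
The lowest Borel--Moore homology of configuration spaces was studied by Moriyama \cite{Mor} for surfaces with boundary, and by Looijenga and Stavrou \cite{LS} in general. Lemmas \ref{lem:vanish} and \ref{lem:rep} are essentially results of \cite{LS}; we include proofs in the form we need. See \cite{GH,PV} for closely related descriptions in the case of wedges of spheres. For curves, Dupont and Hain \cite{DH} compare these groups with Beilinson's model of the unipotent fundamental group. We use the same comparison map.

\subsection{Methods and organization}
Purity enters \cite{Hua} through the degeneration of a spectral sequence. We use no such degeneration. Instead we show that the Borel--Moore homology of the configuration spaces of $Y-P$ is a free module over that of $Y$. This gives Theorem \ref{thm:A}, and it reduces \eqref{eq:full} to finding a basis of Hodge classes.

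The harder half of Theorem \ref{thm:B} is to recover a Hodge path from such a basis. The difficulty is that $n$-point configurations need not detect the whole $n$-step nilpotent quotient of the fundamental group (compare \cite{LS}). Our key Proposition \ref{prop:embed} implies that nothing is lost when all $n$ are used together.

Section \ref{sec:prelim} collects preliminaries, and Section \ref{sec:isom} constructs the basis. Section \ref{sec:hodge} describes the Hodge classes, and Section \ref{sec:embed} proves Proposition \ref{prop:embed}. The results above are deduced in Section \ref{sec:proof}. The Appendix treats Hodge paths on curves.

\section*{Notation}
We put $U=Y-P$ and $[n]=\{1,\dots,n\}$. A \emph{word} $w$ in a finite set $I$ is a possibly empty sequence of distinct elements of $I$. Its length is $|w|$, and $I-w$ is the set of unused elements. A \emph{Hodge class} in a mixed Hodge structure $M$ is the image of $1$ under a morphism $\Q(0)\to M$.

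\section{Preliminaries}\label{sec:prelim}

\subsection{Borel--Moore homology}
In this subsection and in Lemma \ref{lem:isom}, the coefficients may be $\Z$ or $\Q$. For a finite set $I$, put
\[
B^I_j(-):=H_j^{\mathrm{BM}}(F(-,I)).
\]
Poincar\'e duality gives $B^{[n]}_j(U)=H^{2dn-j}(F(U,n))(dn)$ equivariantly, and likewise for $Y$. The group $S_n$ permutes the words of length $k$ in $[n]$ transitively, with stabilizer $S_{n-k}$. So \eqref{eq:full} can be rewritten as
\begin{equation}\label{eq:bm}
B^{[n]}_j(U)\cong\bigoplus_w B^{[n]-w}_{j-|w|}(Y),
\end{equation}
where $j=2dn-i$ and $w$ runs over all words in $[n]$.

The complement of $F(U,I)$ in $F(Y,I)$ is the disjoint union of the closed subsets $\{x_i=P\}\cong F(U,I-i)$. This gives an exact sequence of mixed Hodge structures
\begin{equation}\label{eq:les}
\cdots\to B^I_j(Y)\to B^I_j(U)\xrightarrow{(\partial_i)}\bigoplus_{i\in I}B^{I-i}_{j-1}(U)\to B^I_{j-1}(Y)\to\cdots.
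\end{equation}
Set $\partial_i=0$ on $B^I(U)$ if $i\notin I$, and $\partial_w=\partial_{i_k}\cdots\partial_{i_1}$ for $w=(i_1,\dots,i_k)$.

Restricting the cross product to the open subset $F(U,I\sqcup J)$ of $F(U,I)\times F(U,J)$ defines a product $B^I(U)\otimes B^J(U)\to B^{I\sqcup J}(U)$. It is associative, graded commutative, and a morphism of mixed Hodge structures. Boundary maps are compatible with cross products and with restriction to open subsets, so
\begin{equation}\label{eq:leibniz}
\partial_i(\beta\beta')=(\partial_i\beta)\beta'+(-1)^{\deg\beta}\beta\,\partial_i\beta'.
\end{equation}

\begin{lemma}\label{lem:vanish}
We have $B^I_j(Y)=0$ for $j<|I|$.
\end{lemma}
\begin{proof}
Since $Y$ is connected and non-compact, $H_0^{\mathrm{BM}}(Y)=0$. The complement of $F(Y,n)$ in $F(Y,n-1)\times Y$ consists of $n-1$ disjoint copies of $F(Y,n-1)$, so
\[
H_j^{\mathrm{BM}}(F(Y,n-1)\times Y)\to B_j^{[n]}(Y)\to B_{j-1}^{[n-1]}(Y)^{\oplus(n-1)}
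\]
is exact. For $j<n$ the outer terms vanish, by induction and K\"unneth's formula.
\end{proof}

\subsection{Unipotent paths}\label{sec:paths}
For a smooth projective connected $X$ and $a,b\in X$, let $\Pi_X(a,b)$ be the $\Q$-unipotent completion of the torsor of paths from $a$ to $b$. Ordinary paths are Zariski dense in it. In a product $\gamma\gamma'$, the path $\gamma$ is traversed first. We use three standard facts; see \cite{Hai,HZ} for the first two, and \cite[\S3]{DG}, \cite[Ch.~3]{BF} for the third, which is due to Beilinson.
\begin{itemize}
\item[(P1)] The ring $\cO(\Pi_X(a,b))$ is a union of mixed Hodge structures, with $W_{-1}=0$ and $W_0=\Q$. These structures are compatible with the ring structure, with composition and inversion of paths, and with morphisms of varieties.
\item[(P2)] Its complexification consists of the homotopy invariant linear combinations of iterated integrals of smooth $1$-forms. Such a combination lies in $F^1$ if each of its terms contains a form of type $(1,0)$.
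\item[(P3)] Send a path $\gamma$ to the image under $\gamma^k$ of the simplex $0\leq t_1\leq\dots\leq t_k\leq1$, viewed as a class in
\[
H_k\bigl(X^k,\{x_1=a\}\cup\{x_1=x_2\}\cup\dots\cup\{x_{k-1}=x_k\}\cup\{x_k=b\}\bigr).
\]
This extends to a morphism from $\Pi_X(a,b)$ to this vector space, and pullback of linear forms along it is a morphism of mixed Hodge structures.
\end{itemize}

Let $\cM$ be the Tannakian group of rational mixed Hodge structures. It is a connected pro-algebraic group over $\Q$, and its fixed vectors are the Hodge classes. Using a Levi decomposition, fix a rational cocharacter of $\cM$ that splits the weight filtration. When we speak of the weight of a vector, we refer to this grading.

By (P1), $\cM$ acts on the groupoid $\Pi_X$. Every path in $D$ is homotopic in $D$ to a product of paths in the smooth subvarieties that make up $D$. By functoriality, the Zariski closure in $\Pi_X(a,b)$ of the set of paths in $D$ from $a$ to $b$ is therefore $\cM$-stable. So $\cM$ acts on the quotient groupoid $\Pi$, and this defines the mixed Hodge structure in Notation \ref{not:main}. The Hodge paths are the rational points fixed by $\cM$. They include all paths in $D$, since the closure just considered maps to a single point of $\Pi(a,b)$ when it is nonempty.

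\section{An explicit isomorphism}\label{sec:isom}

Define an increasing filtration of $B^I(U)$ by mixed Hodge substructures:
\[
N_kB^I(U):=\{\beta:\partial_w\beta=0\text{ for all words $w$ of length }k+1\}.
\]

\begin{definition}
A \emph{ray class} of length $n$ is a class $\xi\in B^{[n]}_n(U)$ such that $\partial_w\xi=1$ for $w=(1,\dots,n)$ and $\partial_w\xi=0$ for every other ordering $w$ of $[n]$. For a word $w=(i_1,\dots,i_n)$, we write $\xi_w$ for the class obtained from $\xi$ by the relabeling $j\mapsto i_j$.
\end{definition}

The model is the locus of $n$ points lying in order on a ray from $P$ to infinity.

\begin{lemma}\label{lem:isom}
Ray classes of every length exist, and restriction identifies $B^I(Y)$ with $N_0B^I(U)$. The maps $\partial_w$ induce isomorphisms of mixed Hodge structures
\begin{equation}\label{eq:grN}
N_kB^I_j(U)/N_{k-1}B^I_j(U)\cong\bigoplus_{|w|=k}B^{I-w}_{j-k}(Y).
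\end{equation}
For any choice of one ray class of each length $\leq|I|$, the map
\[
\Phi:\bigoplus_wB^{I-w}_{j-|w|}(Y)\to B^I_j(U),\qquad(\beta_w)\mapsto\sum_w\xi_w\beta_w,
\]
is an isomorphism that commutes with permutations of $I$ and splits $N_\bullet$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:vanish}, the map $(\partial_i)$ in \eqref{eq:les} is onto for $j=|I|$. Starting with $\xi_\varnothing=1$, we can thus choose classes with
\begin{equation}\label{eq:special}
\partial_1\xi_{(1,\dots,n)}=\xi_{(2,\dots,n)},\qquad\partial_i\xi_{(1,\dots,n)}=0\quad(i>1).
\end{equation}
These are ray classes.

Next we prove the last two assertions with $N_0B^{I-w}(U)$ in place of $B^{I-w}(Y)$. By the definition of the filtration, $(\partial_w)_{|w|=k}$ embeds $N_k/N_{k-1}$ in $\bigoplus_{|w|=k}N_0B^{I-w}(U)$. Take any ray classes, and let $|w|=k$ and $\beta\in N_0B^{I-w}(U)$. Then \eqref{eq:leibniz} gives $\partial_v(\xi_w\beta)=(\partial_v\xi_w)\beta$. This equals $\beta$ if $v=w$, and it vanishes for every other $v$ of length at least $k$. So the embedding is onto and $\Phi$ splits the filtration. Equivariance holds because the $\xi_w$ are defined by relabeling.

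Finally, use the classes \eqref{eq:special}. If $w=(i,w')$ and $\beta$ is as above, then $\partial_i(\xi_w\beta)=\xi_{w'}\beta$, and the other $\partial_{i'}$ kill $\xi_w\beta$. The elements $\xi_{w'}\beta$ span $B^{I-i}(U)$ by the previous paragraph. Hence $(\partial_i)$ is onto in all degrees, and \eqref{eq:les} shows that $B^I(Y)\to N_0B^I(U)$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:level}
For $n\geq1$, the following are equivalent.
\begin{itemize}
\item[(a)] The isomorphism \eqref{eq:full} holds in all degrees, for every number of points up to $n$.
\item[(b)] For $n$ points and $i=(2d-1)n$, the two sides of \eqref{eq:full} are isomorphic as mixed Hodge structures.
\item[(c)] Some ray class of length $n$ is a Hodge class.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly (a) implies (b). Condition (b) says that $B^{[n]}_n(U)$ is isomorphic to $\bigoplus_kN_k/N_{k-1}$, so their spaces of Hodge classes have the same dimension. Taking Hodge classes is left exact. Hence every Hodge class of every $N_k/N_{k-1}$ lifts to a Hodge class of $N_k$. For $k=n$ the quotient is $\Q(0)^{n!}$, with coordinates $\partial_w$, and (c) follows.

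If $\xi$ is as in (c), then $\partial_1\xi,\partial_2\partial_1\xi,\dots$ give Hodge ray classes of all smaller lengths. With these choices $\Phi$ is a bijective morphism of mixed Hodge structures. This gives \eqref{eq:bm}, and so (a).
\end{proof}

\section{Hodge classes}\label{sec:hodge}

In this section we fix $n\geq1$ and find all Hodge classes in $B^{[n]}_n(U)$.

\subsection{A representation scheme}
Consider the free associative algebra on $x_1,\dots,x_n$ modulo the monomials with a repeated letter. It has a basis $x_w$ indexed by the words in $[n]$. Let $\fg=\fg_n$ be the Lie subalgebra generated by the $x_i$, and let $G=\exp\fg$, a unipotent group. Rescaling the letters gives a multigrading on everything built from $G$. For $I\subseteq[n]$, a subscript $I$ denotes the part of degree one in the letters of $I$ and degree zero in the others. Let $e_w\in\cO(G)$ be the coefficient of $x_w$. These functions multiply by the shuffle rule, and those with $w$ an ordering of $I$ form a basis of $\cO(G)_I$.

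Let $T$ be a connected finite CW complex and $S$ a nonempty set of vertices. Then $B^I(T-S)=H_*(T^I,Z)$, where $Z$ consists of the tuples that have a coordinate in $S$ or two equal coordinates. So $B^I(T-S)$ is a homotopy functor of $(T,S)$.

Let $\gamma$ be a path with endpoints in $S$, and $w=(i_1,\dots,i_k)$ an ordering of $I$. Define $[\gamma]_w\in B^I_k(T-S)$ as the image under $\gamma^I$ of the simplex $t_{i_1}\leq\dots\leq t_{i_k}$. We orient this simplex as a subset of $[0,1]^I$, with $I$ in increasing order. For disjoint $I,J\subseteq[n]$, write $*$ for the product $B^I_{|I|}\otimes B^J_{|J|}\to B^{I\sqcup J}_{|I|+|J|}$ multiplied by the sign of the shuffle of $I$ and $J$. It is commutative. Subdividing simplices gives
\begin{equation}\label{eq:chen}
[\gamma]_u*[\gamma]_v=\sum_{w\text{ a shuffle of }u,v}[\gamma]_w,\qquad
[\gamma\gamma']_w=\sum_{w=uv}[\gamma]_u*[\gamma']_v.
\end{equation}

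Let $\Rep(T,S)$ be the affine scheme of homomorphisms $\sigma$ from the groupoid $\pi_1(T,S)$ to $G$.

\begin{lemma}[{cf.\ \cite{LS}}]\label{lem:rep}
There are isomorphisms $\cO(\Rep(T,S))_I\cong B^I_{|I|}(T-S)$ that take products to $*$-products, and take the function $\sigma\mapsto e_w(\sigma(\gamma))$ to $[\gamma]_w$.
\end{lemma}
\begin{proof}
Up to homotopy, we may assume that $S$ is the set of all vertices and that the $2$-cells are attached along edge loops. Let $T_1$ be the $1$-skeleton. Then $F(T_1-S,I)$ is a disjoint union of open $|I|$-cells, one for each way to distribute $I$ among the edges and order the points on each edge. Also $\Rep(T_1,S)$ is a product of copies of $G$, one for each edge. With \eqref{eq:chen}, this proves the lemma for $T_1$.

Stratify $F(T-S,I)-F(T_1-S,I)$ according to the open cell of $T$ containing each point. The strata are products of spaces $F(\mathbb R^e,m)$ with $e,m\geq1$. By the Fox--Neuwirth cell decomposition, $H_j^{\mathrm{BM}}(F(\mathbb R^e,m))$ vanishes for $j<m+e-1$. For $j=m+e-1$, it is spanned by the loci of points lying in a given order on a common line parallel to the first axis. So our strata have no Borel--Moore homology in degrees $\leq|I|$. In degree $|I|+1$, each generator has some points lined up in an order $w$ in a single $2$-cell, while the other points range over a cell $\beta$ of $F(T_1-S,I-w)$.

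View this $2$-cell as a null-homotopy $(\gamma_t)$ of its attaching loop $\gamma$. The simplices of the $\gamma_t$, multiplied by $\beta$, extend the generator to a relative cycle of $(T^I,T_1^I\cup Z)$ with boundary $\pm[\gamma]_w*\beta$. These cycles span $H_{|I|+1}(T^I,T_1^I\cup Z)$, and $H_{|I|}(T^I,T_1^I\cup Z)=0$. Hence $B^I_{|I|}(T-S)$ is the quotient of $B^I_{|I|}(T_1-S)$ by the classes $[\gamma]_w*\beta$. These span the degree $I$ part of the ideal defining $\Rep(T,S)$ in $\Rep(T_1,S)$.
\end{proof}

\subsection{A criterion for splitting}
Let $D_1,\dots,D_r$ be the connected components of $D$, and choose $Q_s\in D_s$. Let $\fp$ be the Lie algebra of $\Pi(P,P)$. By (P1), $\fp$ has negative weights, and our cocharacter has a unique fixed point $\gamma_s\in\Pi(P,Q_s)(\Q)$, given by projecting the coordinate ring to weight zero. Differentiating the action of $\cM$ at $\gamma_s$, define
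\[
c_s:\Lie\cM\to\fp,\qquad\delta\cdot\gamma_s=c_s(\delta)\gamma_s.
\]
A Hodge path from $P$ to $Q_s$ must equal $\gamma_s$, and paths in $D_s$ are Hodge paths. Therefore
\begin{equation}\label{eq:cs}
\text{a Hodge path joins $P$ to a point of $D_s$}\iff c_s=0.
\end{equation}

Let $V\subseteq\fg^r$ be the smallest subspace such that
\[
\bigl(\rho(c_1(\delta)),\dots,\rho(c_r(\delta))\bigr)\in\Lambda\otimes V
\]
for all $\delta$, all commutative $\Q$-algebras $\Lambda$, and all continuous Lie homomorphisms $\rho:\fp\to\Lambda\otimes\fg$. It is enough to take the universal $\rho$, for which $\Lambda=\cO(\Hom(\fp,\fg))$. Let $\fh=\fh_n$ be the Lie subalgebra of $\fg^r$ generated by $V$, and let $\Delta$ denote the diagonal embedding of $\fg$ in $\fg^r$, or of $G$ in $G^r$. We may compose $\rho$ with any automorphism of $\fg$. So $\fh$ is multigraded and is normalized by $\Delta(\fg)$.

\begin{proposition}\label{prop:criterion}
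We have $\ell(Y,P)\geq n$ if and only if $\fh_n\cap\Delta(\fg_n)=0$.
\end{proposition}
\begin{proof}
Let $T$ be obtained from $X$ by collapsing each $D_s$ to a point, and let $S$ consist of these $r$ points and $P$. Then $T-S=U$. By van Kampen's theorem, the unipotent completion of $\pi_1(T,S)$ is the restriction of $\Pi$ to $\{P,Q_1,\dots,Q_r\}$. Since $G$ is unipotent, each $\sigma$ extends uniquely to this completion, and
\[
\Rep(T,S)=\Hom(\fp,\fg)\times G^r,
\]
where the coordinates in $G^r$ are the $\sigma(\gamma_s)$.

The group $\cM$ acts on $\cO(\Rep(T,S))$ through its action on paths. The isomorphism of Lemma \ref{lem:rep} is $\cM$-equivariant. Indeed, $[\gamma]_w$ is, up to sign, the image of the class in (P3) under a map of pairs of varieties, so it depends equivariantly on $\gamma$; and $*$ is a morphism of mixed Hodge structures.

Now $\cO(G^r)$ has weight zero, while $\cO(\Hom(\fp,\fg))$ is generated by $\fp\otimes\fg^*$, which has negative weights. So all Hodge classes lie in $\cO(G^r)$. An element $\delta$ acts on $f\in\cO(G^r)$ by differentiation along left multiplication by $(\rho(c_s(\delta)))_s$, with $\rho$ universal. Hence the Hodge classes of $B^{[n]}_n(U)$ are exactly the functions in $\cO(G^r)_{[n]}$ that are invariant under left multiplication by $H=\exp\fh$.

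Choose a continuous map $\kappa:T\to[0,1]$ sending $P$ to $0$ and $S-P$ to $1$. By naturality of boundary maps, $\kappa_*$ commutes with the $\partial_i$, taken at $0$ in the target. The target $B^{[n]}_n((0,1))=\cO(G)_{[n]}$ has the $n!$ simplices as a basis, and the $\partial_w$ form the dual basis up to signs. On $\cO(G^r)$, the map $\kappa_*$ is restriction to $\Delta(G)$. By Lemma \ref{lem:level} and relabeling, $\ell(Y,P)\geq n$ if and only if
\begin{equation}\label{eq:restrict}
\Delta^*:\cO(G^r)_{[n]}^H\to\cO(G)_{[n]}
\end{equation}
is onto.

Suppose $\fh\cap\Delta(\fg)=0$, and choose a multigraded complement $\mathfrak c$ to $\fh\oplus\Delta(\fg)$. The map
\[
H\times\mathfrak c\times G\to G^r,\qquad(h,v,g)\mapsto h\exp(v)\Delta(g),
\]
is an isomorphism: in exponential coordinates it is a graded polynomial map between positively graded spaces, with invertible linear part. Projection to the last factor is a multigraded $H$-invariant retraction $G^r\to G$. So \eqref{eq:restrict} is onto.

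Conversely, suppose $\Delta(v)\in\fh$ with $v\neq0$. We may take $v$ multihomogeneous. After bracketing with the missing letters, we may assume that it involves all $n$ letters. Every function in the image of \eqref{eq:restrict} vanishes at $\exp(v)=1+v$, but some $e_w$ with $|w|=n$ does not. So \eqref{eq:restrict} is not onto.
\end{proof}

\section{An embedding theorem}\label{sec:embed}

To apply Proposition \ref{prop:criterion} we need enough homomorphisms $\rho$. This section is purely algebraic, and its notation is independent of the geometry above.

\begin{proposition}\label{prop:embed}
Let $\fn$ be a finite-dimensional nilpotent Lie algebra over $\Q$, and let $0\neq c\in\fn$. For some $n$ and some commutative $\Q$-algebra $\Lambda$, there is a homomorphism $\fn\to\Lambda\otimes\fg_n$ that does not kill $c$.
\end{proposition}

\subsection{Technical notes}
Let $L_n$ be the free Lie algebra on $x_1,\dots,x_n$. For $n,j\geq1$, let $\cP_n(j)$ be the part of $L_n^{\otimes j}$ of degree one in each letter. By substitution, its elements are operations $\fl^{\otimes n}\to\fl^{\otimes j}$ on any Lie algebra $\fl$. These operations form a linear category, generated by permutations and by the brackets of two tensor factors. A \emph{module} is a linear functor $M=(M(j))_{j\geq1}$ from this category to vector spaces, and $j$ is called the \emph{arity}. Such modules over the Lie PROP are studied by Powell \cite{Pow}. Examples are $\cP_n$ and $\fl^\otimes:=(\fl^{\otimes j})_j$.

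Call a module \emph{embeddable} if it embeds in a direct sum of modules $\cP_n$. If $L$ is a free Lie algebra, then $L^\otimes$ is embeddable, because polarization makes each multihomogeneous component a summand of some $\cP_n$.

\begin{lemma}\label{lem:modules}
Every module of finite total dimension is embeddable.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:modules}}

\subsubsection*{Step 1} For each $k$, some $\cP_n(k)$ contains an element $\zeta$ that is killed by all brackets and generates the regular representation of $S_k$.

\smallskip
This is clear for $k=1$. In general $\cP_n(k)$ is a free $\Q[S_k]$-module. Its rank is the sum of $\prod_b(|J_b|-1)!$ over the partitions $\{J_1,\dots,J_k\}$ of $[n]$, which is the unsigned Stirling number
\[
s(n,k)\sim(n-1)!\,\frac{(\log n)^{k-1}}{(k-1)!}\qquad(n\to\infty).
\]
The common kernel of the brackets is $S_k$-stable, and has codimension at most $\binom k2(k-1)!\,s(n,k-1)$. For large $n$ this is less than $s(n,k)$. Comparing multiplicities of irreducibles, we see that the kernel contains the regular representation.

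In particular, a finite-dimensional module concentrated in one arity is embeddable.

\subsubsection*{Step 2} For a Lie algebra $\fl$, let $E_\fl$ be the part of $(\fl*L_n)^\otimes$ of degree one in each $x_i$, where $*$ now denotes the free product. If $\ft$ is abelian, then $E_\ft$ is embeddable.

\smallskip
By Lazard elimination, $\fl*L_n$ is the semidirect product of $\fl$ with the free Lie algebra on $\bigoplus_i\mathrm U(\fl)x_i$, where $\mathrm U$ is the enveloping algebra. So
\begin{equation}\label{eq:E}
E_\fl(j)=\bigoplus_{\varnothing\neq J\subseteq[j]}\fl^{\otimes([j]-J)}\otimes\mathrm U(\fl)^{\otimes n}\otimes\cP_n(|J|).
\end{equation}
By polarization, it suffices to embed the part $E'$ of $E_\ft$ of degree one in each element of a basis $y_1,\dots,y_m$ of $\ft$, for every $m$. If $m=0$, then $E'=\cP_n$. Otherwise take $\zeta\in L^{\otimes m}$ as in Step 1, with $L$ a free Lie algebra on new letters. Substituting $\zeta$ for $y_1\otimes\dots\otimes y_m$ kills every multilinear expression that contains some $[y_a,y_b]$. It thus defines a map of modules
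\[
E'\to E_L\subseteq(L*L_n)^\otimes.
\]
The target is embeddable, so it remains to check injectivity.

Identify $\mathrm U(L)$ with $\operatorname{Sym}L$ by symmetrization, and note that a product of the $y_a$ equals its own symmetrization. Consider the summand of $E'(j)$ indexed by $J$ in which $m_i$ of the $y_a$ act on $x_i$. It maps to
\[
L^{\otimes([j]-J)}\otimes\bigotimes_i\operatorname{Sym}^{m_i}L\otimes\cP_n(|J|),
\]
so different summands map to different summands. On each of them, the map is obtained from the injection $\Q[S_m]\to L^{\otimes m}$, $\pi\mapsto\pi\zeta$, by taking coinvariants under $\prod_iS_{m_i}$ and tensoring with $\cP_n(|J|)$. It is therefore injective.

\subsubsection*{Step 3} We kill the obstruction to extending a map of modules by one arity.

\smallskip
Fix $k\geq2$. Let $\fm$ be the ideal $(z_1,\dots,z_k)$ of $\Q[z_1,\dots,z_k]$, and $\fm_1$ its linear part. For a Lie algebra $\fl$, let $C(\fl^\otimes)$ be the part of the Chevalley--Eilenberg chain complex $\bigwedge(\fl\otimes\fm)$ of degree one in each $z_i$. Its $p$-th term is a sum of copies of $\fl^{\otimes p}$, one for each partition of $[k]$ into $p$ blocks. Its differential is built from brackets and permutations. So the same formulas define a complex $C(M)$ for every module $M$, functorially in $M$. The top differential
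\[
d:C_k(M)=M(k)\to C_{k-1}(M)=M(k-1)^{\oplus\binom k2}
\]
lists all the brackets, up to signs.

We claim that \emph{each $\cP_n$ has an injection into a direct sum of modules $\cP_{n'}$ that induces zero on $H_{k-1}(C(-))$.}

Let $\ft$ be abelian with basis $y_1,\dots,y_n$, and let $R=\mathrm U(\ft)^{\otimes n}=\Q[t_{ai}:a,i\in[n]]$. Let $t_{ai}$ act on $E_\ft$ by the substitution $x_i\mapsto[y_a,x_i]$. Then $R$ acts by module endomorphisms, and each $E_\ft(j)$ is a finitely generated free $R$-module by \eqref{eq:E}.

Write $\ft*L_n=\ft\oplus L^+$, where $L^+$ is the ideal generated by the $x_i$. Let $K\subseteq C(E_\ft)$ be spanned by the chains whose factors all lie in $\ft\otimes\fm_1$ or in $L^+\otimes\fm$. All brackets lie in $L^+$, so $K$ is a subcomplex of $R$-modules. It contains $C(\cP_n)$.

Filter $K$ by the number $p$ of factors in $L^+\otimes\fm$. These factors partition the letters $x_i$ into blocks $J_1,\dots,J_p$. The associated graded complex is a direct sum, over such partitions, of copies of the $z$-multilinear part of the Koszul complex
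\[
\textstyle\bigwedge(\ft\otimes\fm_1)\otimes R\otimes\fm^{\otimes p}.
\]
Here $y_a\otimes z$ acts as $\sum_b\bigl(\sum_{i\in J_b}t_{ai}\bigr)z^{(b)}$, where $z^{(b)}$ is multiplication by $z$ on the $b$-th copy of $\fm$. The matrix $\bigl(\sum_{i\in J_b}t_{ai}\bigr)_{a,b}$ has rank $p$. Over the fraction field of $R$, a change of basis of $\ft$ therefore turns this complex into
\[
\textstyle(\bigwedge\fm_1\otimes\fm)^{\otimes p}\otimes(\bigwedge\fm_1)^{\otimes(n-p)},
\]
with the usual Koszul differential on the first $p$ factors and zero on the others.

The Koszul complex $\bigwedge\fm_1\otimes\Q[z]$ resolves $\Q$, so its subcomplex $\bigwedge\fm_1\otimes\fm$ has homology only in $\bigwedge\fm_1\otimes\fm_1$. All homology is thus carried by chains whose factors are linear in $z$, and such chains lie in $C_k$. It follows that $H_{k-1}(K)$ is a finitely generated torsion $R$-module. Choose $0\neq q\in R$ that annihilates it. Multiplication by $q$ is an injection $\cP_n\to E_\ft$ that induces zero on $H_{k-1}$. Composing it with the embedding from Step 2 proves the claim.

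\subsubsection*{Step 4} We induct on the largest arity $k$ with $M(k)\neq0$.

\smallskip
Step 1 covers $k=1$. Let $k\geq2$, and let $M'\subseteq M$ be the part in arities below $k$. By induction there is an embedding $f:M'\to\cP$ into a finite sum of modules $\cP_n$. By Step 3, we may assume that $f$ induces zero on $H_{k-1}(C(-))$.

For $v\in M(k)$, the chain $dv$ is a cycle of $C(M')$. So there is a linear map $f_k:M(k)\to\cP(k)$ with $df_k(v)=f(dv)$. This says that $o(f_kv)=f(ov)$ for every bracket $o$, and hence for every operation $o$ that lowers the arity. This property survives averaging $f_k$ over $S_k$, so $f$ extends to a map of modules $M\to\cP$. The quotient $M/M'$ is embeddable by Step 1, and $M\to\cP\oplus M/M'$ is injective. \qed

\subsection{Proof of Proposition \ref{prop:embed}}
\begin{proof}
By Birkhoff's theorem $\fn$ embeds in a Lie algebra of strictly upper triangular matrices. So we may assume that $\fn$ is graded in degrees $1,\dots,m$. The part of $\fn^\otimes$ of degree at most $m$ is a finite-dimensional direct summand that contains $c$. By Lemma \ref{lem:modules}, there are $n$ and a map of modules $f:\fn^\otimes\to\cP_n\subseteq\fg_n^\otimes$ with $f(c)\neq0$.

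Let $\Lambda=\cO(\Hom(\fn,\fg_n))$. This is the quotient of $\operatorname{Sym}(\fn\otimes\fg_n^*)$ by the relations
\[
[a,b]\otimes\varphi=\sum(a\otimes\varphi')(b\otimes\varphi''),\qquad\text{where }\varphi([u,v])=\sum\varphi'(u)\varphi''(v).
\]
Define a linear form on the symmetric algebra by $1\mapsto0$ and
\[
(a_1\otimes\varphi_1)\cdots(a_j\otimes\varphi_j)\mapsto(\varphi_1\otimes\dots\otimes\varphi_j)\bigl(f(a_1\otimes\dots\otimes a_j)\bigr).
\]
It is well defined because $f$ commutes with permutations, and it descends to $\Lambda$ because $f$ commutes with brackets. Hence some $c\otimes\varphi$ is nonzero in $\Lambda$. So the universal homomorphism $\fn\to\Lambda\otimes\fg_n$ does not kill $c$.
\end{proof}

\section{Proof of our results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:A}}
\begin{proof}
Apply Lemma \ref{lem:isom} over $\Z$, and translate by Poincar\'e duality as in \eqref{eq:bm}. Formula \eqref{eq:graded} follows because $\gr$ is exact and complex representations of $S_n$ are semisimple.
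\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
\begin{proof}
Suppose a Hodge path joins $P$ to $D_s$. By \eqref{eq:cs}, the $s$-th component of every element of $\fh_n$ is zero. So $\fh_n\cap\Delta(\fg_n)=0$ for all $n$, and Proposition \ref{prop:criterion} gives $\ell(Y,P)=\infty$.

Suppose instead that no Hodge path joins $P$ to $D$. For each $s$, choose $\delta_s$ with $c_s(\delta_s)\neq0$. This element survives in some finite-dimensional nilpotent quotient of $\fp$. By Proposition \ref{prop:embed}, it survives under some $\rho_s:\fp\to\Lambda_s\otimes\fg_{n_s}$. Put $n=\sum_sn_s$, and embed the $\fg_{n_s}$ in $\fg_n$ using disjoint sets of letters. Applying a suitable linear form on $\Lambda_s$, we get an element $\eta_s\in\fh_n$ whose $s$-th component is a nonzero element $v_s$ of $\fg_{n_s}$.

The element $\mu_s=\Delta(v_s)-\eta_s$ has $s$-th component zero. Brackets in $\fg_n^r$ are computed componentwise, so
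\[
[\mu_1,[\mu_2,\dots,\mu_r]\cdots]=0.
\]
Since $\Delta(\fg_n)$ normalizes $\fh_n$, the left side is congruent modulo $\fh_n$ to $\Delta(v)$, where $v=[v_1,[v_2,\dots,v_r]\cdots]$. (For $r=1$ these expressions mean $\mu_1$ and $v_1$.) The $v_s$ are nonzero and use disjoint letters, so $v\neq0$. Thus $0\neq\Delta(v)\in\fh_n$, and $\ell(Y,P)<n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
\begin{proof}
The abelianization of $\fp$ is $H_1(A)$, which fits in the exact sequence
\[
0\to H_1(A)\to H_1(X,D\cup P)\to\Q(0)^r\to0.
\]
The classes of the $\gamma_s$ form a basis of the weight zero part of the middle term, and $\delta$ sends the class of $\gamma_s$ to the image $\bar c_s(\delta)$ of $c_s(\delta)$ in $H_1(A)$. So $a\in\Q^r$ lifts to a Hodge class if and only if $\sum_sa_s\bar c_s=0$. By the Abel--Jacobi description of this extension, $a$ lifts to a Hodge class if and only if $\sum_sa_s(\alpha(Q_s)-\alpha(P))=0$ in $A_\Q$.

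Let $\cL\subseteq\Q^r$ be spanned by the vectors $(\varphi(\bar c_s(\delta)))_s$, for all $\delta$ and all $\varphi\in H^1(A)$. We have just computed the annihilator of $\cL$. It shows that $\cL$ consists of the vectors $(f(\alpha(Q_s)))_s$, where $f$ is a polynomial of degree at most one that vanishes at $\alpha(P)$.

For $\varphi\in H^1(A)$ and $v\in\fg$, the map $\varphi\otimes v:\fp\to\fg$ is a homomorphism. Hence $V\supseteq\cL\otimes\fg$. Equality holds if $n=1$ or $\fp$ is abelian, since then every $\rho$ factors through $H_1(A)$. The Lie algebra generated by $\cL\otimes\fg$ is
\[
\bigoplus_{k=1}^n(\cL+\cL^2+\dots+\cL^k)\otimes\fg^{(k)},
\]
where $\fg^{(k)}\neq0$ is the part of total degree $k$, and products in $\Q^r$ are componentwise. It meets $\Delta(\fg)$ nontrivially if and only if $(1,\dots,1)\in\cL+\dots+\cL^n$. This says that some polynomial $f$ of degree at most $n$ is $0$ at $\alpha(P)$ and $1$ on $\alpha(D)$. Replace $f$ by $1-f$ and apply Proposition \ref{prop:criterion}.
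\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
\begin{proof}
For $n=1$ this is Lemma \ref{lem:level}, so let $n\geq2$. Take $S_n$-invariants in \eqref{eq:grN}. The isomorphisms in the theorem then say that $B_j^{[n]}(U)^{S_n}$ is isomorphic to its associated graded for $N_\bullet$, for all $j$.

Suppose they hold. Counting Hodge classes as in Lemma \ref{lem:level}, we find a Hodge class in $B^{[n]}_n(U)$ on which $\partial_w=1$ for every ordering $w$ of $[n]$. Applying boundary maps gives a Hodge class $\Xi\in B^{[2]}_2(U)$ with $\partial_{(1,2)}\Xi=\partial_{(2,1)}\Xi=1$, and a Hodge ray class $\xi$ of length one. By \eqref{eq:leibniz}, $\frac12(\Xi+\xi_{(1)}\xi_{(2)})$ is a Hodge ray class of length two.

Conversely, let $\xi$ be a Hodge ray class of length two. Put $\Xi_{ij}=\xi_{(i,j)}+\xi_{(j,i)}$ and $\Xi_j=\partial_i\Xi_{ij}$. The latter does not depend on $i$, and $\partial_j\Xi_j=1$. For $|I|$ even, let $\Xi_I$ be the sum of the products $\prod\Xi_{ij}$ over all perfect matchings of $I$. For $|I|$ odd, let $\Xi_I=\sum_{j\in I}\Xi_j\Xi_{I-j}$. These are Hodge classes, compatible with relabeling.

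We have $\partial_i\Xi_I=\Xi_{I-i}$ for $i\in I$. This is immediate for $|I|$ even. For $|I|$ odd,
\[
\partial_i\Xi_I=\Xi_{I-i}-\sum_{j,k\in I-i,\ j\neq k}\Xi_j\Xi_k\Xi_{I-i-j-k},
\]
and the sum vanishes because the $\Xi_j$ anticommute. So $\partial_w\Xi_I=1$ for every ordering $w$ of $I$. For $\beta\in B^{[n-k]}(Y)^{S_{n-k}}$, write $\beta_J$ for its relabeling by a set $J$ of size $n-k$. Then the maps $\beta\mapsto\sum_{|I|=k}\Xi_I\beta_{[n]-I}$ are morphisms of mixed Hodge structures that split $N_\bullet$ on the invariants.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:dichotomy} and \ref{cor:curves}}
\begin{proof}
The map $H^1(X)\to H^1(D)$ is injective if and only if $A=0$. This holds for affine $Y$ with $d\geq2$, since then $H_1(X,D)\cong H^{2d-1}(Y)=0$. If $A=0$, then $\fp=0$. So each $\Pi(a,b)$ is a point, and Theorem \ref{thm:B} applies. If $A\neq0$, then $X\to A$ is not constant. By Theorem \ref{thm:C}, $\ell(Y,P)\geq1$ forces $\alpha(P)$ to lie in the rational affine span of the finite set $\alpha(D)$. This confines $P$ to countably many fibers of $X\to A$, which proves Corollary \ref{cor:dichotomy}.

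For a curve, $\Pi=\Pi_X$ and $A$ is the Jacobian. The case $g=0$ has just been treated. The case $g=1$ follows from Theorem \ref{thm:C}, since polynomials separate a point from any finite set that does not contain it. The case $g\geq2$ follows from Theorem \ref{thm:B} and Proposition \ref{prop:curve} below.
\end{proof}

\section{Further directions}
When $\Pi(P,P)$ is not abelian, Proposition \ref{prop:criterion} determines the splitting level, but we have not made its finite values explicit. In particular, for curves of genus at least two we prove that the level is finite without giving a bound.

\begin{question}
Is $\ell(X-Q,P)$ bounded by an absolute constant, as $X$ ranges over all smooth projective curves of genus at least two and $P,Q$ over pairs of distinct points?
\end{question}

\section{Appendix: Hodge paths on a curve}

\begin{proposition}\label{prop:curve}
On a smooth projective curve $X$ of genus $g\geq2$, no Hodge path joins two distinct points $P$ and $Q$.
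\end{proposition}

The functions $\phi_k$ in the proof are iterated Green potentials, of the kind that appear in the higher genus polylogarithms of \cite{Gon,DHS}.

\begin{proof}
Suppose there is such a path. Let $\mathcal E$ be the Sobolev space of $(1,0)$-forms with two derivatives in $L^2$. Each $\theta\in\mathcal E$ can be written as $\omega+\partial\phi$, with $\omega$ holomorphic and $\phi$ unique up to a constant. Put
\[
\lambda(\theta)=\phi(Q)-\phi(P).
\]
This is a continuous linear form on $\mathcal E$, and it is nonzero since $P\neq Q$. We will show that $\lambda=0$.

Fix a smooth $2$-form $\mu$ of integral $1$. For an antiholomorphic $1$-form $b$, let $K_b\theta$ be the unique $\partial$-exact form with
\[
d(K_b\theta)=b\wedge\theta-\Bigl(\int_Xb\wedge\theta\Bigr)\mu.
\]
The operator $K_b$ depends linearly on $b$. It gains a derivative, so it is compact on $\mathcal E$. Note that $\int_Xb\wedge\partial\phi=\int_Xb\wedge d\phi=0$ for every $\phi$.

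First, let $\omega$ be holomorphic with $\int_Xb\wedge\omega=0$. Put $\theta_0=\omega$ and $\theta_k=K_b^k\omega=\partial\phi_k$ for $k\geq1$. Then $d\theta_k=b\wedge\theta_{k-1}$. On the universal cover, let $\beta$ be the primitive of $b$ vanishing at a lift of $P$. For $m\geq1$, the form
\[
\Theta=\sum_{k=0}^m\frac{(-\beta)^{m-k}}{(m-k)!}\,\theta_k
\]
is closed. So $\int\Theta$ is a homotopy invariant iterated integral on paths from $P$ to $Q$, and it lies in $F^1$ by (P2). Subtracting the constant $\int d\phi_m=\lambda(\theta_m)$ replaces $\theta_m$ by $-\bar\partial\phi_m$. Every term then contains a $(0,1)$-form, so the difference lies in $\overline{F^1}$. Evaluation at a Hodge path kills both $F^1$ and $\overline{F^1}$. Hence $\lambda(\theta_m)=0$ for all $m\geq1$, and $\lambda(\theta_0)=0$ by definition.

Thus $\lambda((1-tK_b)^{-1}\omega)=0$ for small $t$. The resolvent is holomorphic off a discrete subset of $\C$, so the same holds wherever it exists.

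Next, let $\Omega$ be the set of $b$ for which $1-K_b$ is invertible. It is open and contains $0$. We claim that
\begin{equation}\label{eq:twisted}
b\in\Omega\ \text{ and }\ d\theta=b\wedge\theta\quad\Longrightarrow\quad\lambda(\theta)=0.
\end{equation}
Indeed, Stokes' theorem gives $\int_Xb\wedge\theta=0$. So $\omega=\theta-K_b\theta$ is closed, hence holomorphic, and $\int_Xb\wedge\omega=0$. Now take $t=1$ above.

Finally, embed $X$ in its Jacobian, and let $\chi$ be the restriction to $X$ of a character of this compact torus. Then $\bar\partial\chi=\chi b_0$ for some antiholomorphic $b_0$. Choose $b$ with $b_0+b\in\Omega$, and a holomorphic $\omega$ with $\int_Xb\wedge\omega=0$. For small $t$, the form $\theta(t)=\chi\cdot(1-tK_b)^{-1}\omega$ satisfies
\[
d\theta(t)=(b_0+tb)\wedge\theta(t).
\]
We have $b_0+tb\in\Omega$ for $t=1$, and hence for all $t$ off a discrete set, by the analytic Fredholm theorem. So \eqref{eq:twisted} gives $\lambda(\theta(t))=0$ for small $t\neq0$. Letting $t\to0$, we get $\lambda(\chi\omega)=0$.

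The form $b$ ranges over a nonempty open set. Since $g\geq2$, the admissible $\omega$ span all holomorphic forms. So $\lambda(\chi\omega)=0$ for every $\chi$ and every holomorphic $\omega$. The holomorphic forms have no common zero, so every smooth $(1,0)$-form is a finite sum $\sum f_i\omega_i$ with $f_i$ smooth and $\omega_i$ holomorphic. Each $f_i$ extends smoothly to the Jacobian, where its Fourier series converges in $C^\infty$. The forms $\chi\omega$ therefore span a dense subspace of $\mathcal E$. Hence $\lambda=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} J.~I. Burgos Gil and J.~Fres\'an, \emph{Multiple zeta values: from numbers to motives}, Clay Mathematics Proceedings.

\bibitem{DG} P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem{DHS} E.~D'Hoker, M.~Hidding and O.~Schlotterer, \emph{Constructing polylogarithms on higher-genus Riemann surfaces}, arXiv:2306.08644.

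\bibitem{DH} C.~Dupont and R.~Hain, \emph{Mapping class group actions on the cohomology of configuration spaces of surfaces}, arXiv:2611.05126.

\bibitem{GH} N.~Gadish and L.~Hainaut, \emph{Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology}, arXiv:2202.12494.

\bibitem{Gon} A.~B. Goncharov, \emph{Hodge correlators}, arXiv:0803.0297.

\bibitem{Hai} R.~Hain, \emph{The geometry of the mixed Hodge structure on the fundamental group}, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 247--282.

\bibitem{HZ} R.~Hain and S.~Zucker, \emph{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987), 83--124.

\bibitem{Hua} Y.~Huang, \emph{Cohomology of configuration spaces on punctured varieties}, arXiv:2011.07153.

\bibitem{HR} Y.~Huang and E.~Ramos, \emph{Hilbert series for configuration spaces of punctured surfaces}, arXiv:2507.09746.

\bibitem{Kal} S.~Kallel, \emph{Symmetric products, duality and homological dimension of configuration spaces}, Geom. Topol. Monogr. \textbf{13} (2008), 499--527.

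\bibitem{LS} E.~Looijenga and A.~Stavrou, \emph{The configuration functor of a punctured space}, arXiv:2507.14366.

\bibitem{Mor} T.~Moriyama, \emph{The mapping class group action on the homology of the configuration spaces of surfaces}, J. London Math. Soc. (2) \textbf{76} (2007), 451--466.

\bibitem{Nap} F.~Napolitano, \emph{On the cohomology of configuration spaces on surfaces}, J. London Math. Soc. (2) \textbf{68} (2003), 477--492.

\bibitem{Pow} G.~Powell, \emph{On analytic contravariant functors on free groups}, arXiv:2110.01934.

\bibitem{PV} G.~Powell and C.~Vespa, \emph{Higher Hochschild homology and exponential functors}, arXiv:1802.07574.

\bibitem{Pul} M.~Pulte, \emph{The fundamental group of a Riemann surface: mixed Hodge structures and algebraic cycles}, Duke Math. J. \textbf{57} (1988), 721--760.

\end{thebibliography}

\end{document}
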